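\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\DeclareMathOperator{\Div}{Div}
\newcommand{\HC}{\mathscr{H}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The minimum distance of Hermitian codes\\ from degree three places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korchm\'aros and Nagy \cite{KN} gave a lower bound on the minimum distance of the differential code $C_\Omega(D,mP)$, where $P$ is a degree $3$ place of the Hermitian curve over $\F_{q^2}$. We strengthen their theorem by removing the alternative that limits its gain over the designed distance. We then determine the true minimum distance when the designed distance is at most a constant times $q^{5/4}$. For almost all primes $q$, we show that the new bound is sharp up to $o(q)$ throughout the range of their theorem, provided $m\not\equiv 0,1\pmod{q+1}$.
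\end{abstract}

\section{Introduction}
A differential Goppa code $C_\Omega(D,G)$ on a curve of genus $g$ has minimum distance at least $\deg G-(2g-2)$, its designed minimum distance. On the Hermitian curve $\HC$ over $\F_{q^2}$, the true value is known when $G$ is supported by one or two rational points; see \cite{YK,HK}. Matthews and Michel \cite{MM} showed that places of higher degree can give larger gains over the designed distance.

Let $P$ be a degree $3$ place of $\HC$, and let $D$ be the sum of all $\F_{q^2}$-rational points but one, $P_\infty$. Let $d$ be the minimum distance of $C_\Omega(D,mP)$ and $\delta=3m-q^2+q+2$ its designed minimum distance. Throughout, we assume $\delta\ge0$ and $q+1\nmid m$, which forces $\delta>0$. Put
\begin{gather*}
n=q+1,\qquad m=m_1n+m_0\quad(1\le m_0\le q),\\
a=3m_1-q+5,\qquad K=2q-3m_1-m_0-4=n-a-m_0.
\end{gather*}
Then $\delta=(a-3)n+3m_0$ and $a\geq1$. The main theorem of Korchm\'aros and Nagy \cite{KN} says that if $\delta\le q^2$ and $K\geq0$, then
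\begin{equation}\label{KN}
d=an,\quad\text{or}\quad d\ge\delta+\tfrac12(m_0+1)(m_0+2),\quad\text{or}\quad d\geq\delta+3K,
\end{equation}
the last inequality being strict for $m_0\geq3$. See also \cite{KN2}. We know of no later improvement for this family.

In Section \ref{sec:bound} we get rid of the middle alternative. Theorem \ref{th:bound} gives $d\geq\delta+2K+1$ for $m_0=1$, $d\geq\delta+3K$ for $m_0=2$, and
\[d\geq\delta+3K+3\qquad\text{for } m_0\geq3,\]
with a loss of at most $2$ when $m_0=3$ and $K\le3$. For fixed $a$ and $m_0$ this gain is linear in $q$, whereas the gain guaranteed by \eqref{KN} is bounded.

In Section \ref{sec:exact} we find the true minimum distance for small $a$. By Theorem \ref{th:exact},
\[
d=\begin{cases}
(a-1)(q-1)&\text{if } m_0=1 \text{ and } q>4a-8,\\
a(q-2)&\text{if } m_0=2 \text{ and } q\geq400a^3,\\
a(q+1)&\text{if } m_0\geq3 \text{ and } q\geq19a^4.
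\end{cases}
\]

One might expect the last formula to persist while $a/q$ is small. Section \ref{sec:sharp} disproves this. Theorem \ref{th:sharp} shows that, for almost all primes $q$,
\[d=\delta+3\max\{K,0\}+o(q)\]
uniformly for $\delta\le q^2$ and $m_0\geq2$. The codewords responsible come from small divisors of $q^2-q+1$. Outside the ranges of Theorem \ref{th:exact}, the exact value of $d$ for an individual $q$ remains open in general. Section \ref{sec:ex} contains numerical comparisons.

\section{Background and Preliminary Results}
Our general reference is \cite{HKT}. \emph{Rational} means defined over $\F_{q^2}$. The curve $\HC$ is a non-singular plane curve of degree $n$. For a form $F$ not vanishing identically on $\HC$, let $\Div(F)$ be its intersection divisor, and let $L$ be the divisor of a line. Then $(q-2)L$ is canonical, and every effective divisor equivalent to $jL$ is cut out by a form of degree $j$.

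The set $U=\HC(\F_{q^2})$ has $q^3+1$ points. A rational line is either a tangent at a point of $U$, or a \emph{secant}, meeting $\HC$ in $n$ points of $U$ which form a Baer subline. There are $q^2(q^2-q+1)$ secants, $q^2$ through each point of $U$. By a theorem of O'Nan \cite{ON}, no four secants meet pairwise in six distinct points of $U$.

We use the model of $\HC$ from \cite{CKT}, together with a map $\varphi$:
\[X_0X_1^q+X_1X_2^q+X_2X_0^q=0,\qquad \varphi(X_0:X_1:X_2)=(X_1^q:X_2^q:X_0^q).\]
For a basis $(\beta_j)$ of $\F_{q^3}$ over $\F_q$, the substitution $X_i=\sum_j\beta_j^{q^{3-i}}x_j$ turns $\varphi$ into the $q$-th Frobenius map, and the equation into the non-degenerate Hermitian equation $\sum\mathrm{Tr}(\beta_j\beta_k)x_jx_k^q=0$. Thus the rational points are the fixed points of $\varphi^2$, and the vertices $P_0,P_1,P_2$ of the fundamental triangle form a degree $3$ place. As $PGU(3,q)$ is transitive on such places \cite{KN}, we take $P=P_0+P_1+P_2$. No rational line contains a vertex. With $\Delta=X_0X_1X_2$ and indices modulo $3$,
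\begin{equation}\label{div}
\Div(X_i)=qP_{i+1}+P_{i+2},\qquad \Div(\Delta)=nP\sim3L.
\end{equation}
A Singer subgroup of $PGU(3,q)$, of order $q^2-q+1$, fixes each $P_i$ and is semiregular on $U$.

The first lemma is contained in the computation of the gap sequence in \cite{KN}.

\begin{lemma}\label{lm:triangle}
If $F$ has degree $t$ with $1\le t\le q$ and $\Div(F)\succeq tP$, then $\Delta\mid F$.
\end{lemma}
\begin{proof}
The monomial $X_0^{e_0}X_1^{e_1}X_2^{e_2}$ has order $e_1+qe_2$ at $P_0$. For $e<t$, the only monomial of degree $t$ and order $e$ is $X_0^{t-e}X_1^e$, so it does not occur in $F$. Neither do its cyclic shifts. All other monomials are divisible by $\Delta$.
\end{proof}

Call a sum $S$ of distinct points of $U$ \emph{admissible} if $S\sim(a-3)L+Z$ for some rational divisor $Z\succeq m_0P$. In that case
\begin{equation}\label{weight}
\deg S=(a-3)n+\deg Z=\delta+\deg Z-3m_0.
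\end{equation}
By \eqref{div}, such a sum is admissible if $S+wP\sim aL$ with $w\le n-m_0$.

\begin{lemma}\label{lm:words}
{\rm(i)} The support $S$ of a nonzero codeword is admissible, with $Z$ disjoint from $S$.

{\rm(ii)} If $S$ is admissible, and either $P_\infty\notin S$ or $\deg S\le q^2-q$, then $d\le\deg S$.
\end{lemma}
\begin{proof}
A differential giving the codeword has simple poles exactly on $S$. Its divisor is therefore $m_1nP+Z-S$, with $Z\succeq m_0P$ disjoint from $S$. Now \eqref{div} gives (i).

In (ii), if $\deg S\le q^2-q$, some image of $S$ under the Singer subgroup avoids $P_\infty$. So assume $P_\infty\notin S$. The rational divisor $m_1nP+Z-S$ is canonical, hence it is the divisor of a rational differential in $\Omega(mP-S)$. This differential has a pole because $\delta>0$, so its codeword is nonzero.
\end{proof}

\begin{lemma}\label{lm:secant}
Every set of at most $q^2-1$ points of $U$ is missed by some secant.
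\end{lemma}
\begin{proof}
We may assume the set has $s=q^2-1$ points, $k_\ell$ of them on the secant $\ell$. Since $k-k(k-1)/n\geq1$ for $1\le k\le n$, the number of secants meeting the set is at most
\[\sum_\ell\Bigl(k_\ell-\frac{k_\ell(k_\ell-1)}n\Bigr)=sq^2-\frac{s(s-1)}n=q^4-q^3+2q-2.\]
This is less than $q^2(q^2-q+1)$.
\end{proof}

\section{Improvements on the Korchm\'aros--Nagy bound}\label{sec:bound}
By \eqref{weight}, we have to bound $\deg Z$ from below. We do this through the plane curves containing $Z$; see \cite{Cou,BR} for related geometric approaches to dual distances. Part (iii) of the next lemma is a version of the Coppens--Kato theorem on pencils on non-singular plane curves \cite{CK}.

For an effective divisor $Z$, let $h(j)$ be the number of independent conditions it imposes on forms of degree $j$. Let $T$ be a nonzero form of least degree vanishing on $Z$, and put $t=\deg T$.

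\begin{lemma}\label{lm:hilbert}
Let $S,Z$ be disjoint effective divisors with $S-Z\sim(q-2-b)L$, where $1\le b\le q$.
\begin{enumerate}
\item[\rm(i)] $\deg Z\geq h(j)+h(b-j)$ for $0\le j\le b$.
\item[\rm(ii)] If $t\le q$, there is a form $A$ coprime to $T$ with $\Div(A)=\Div(T)+S-Z$.
\item[\rm(iii)] $\deg Z\geq\tau(b+3-\tau)$ for every integer $\tau$ with $2\le\tau\le t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a meromorphic section $\theta$ of $\omega_\HC(-b)$ with divisor $S-Z$. The pairing $(F,G)\mapsto\sum_{Q\in Z}\mathrm{res}_Q(FG\theta)$ between the sections of $\mathcal O_Z(j)$ and $\mathcal O_Z(b-j)$ is perfect. By the residue theorem, the subspaces coming from forms are orthogonal. Their dimensions are $h(j)$ and $h(b-j)$.

(ii) The divisor in question is effective and equivalent to a multiple of $L$, so $A$ exists. If $G$ divides both $A$ and $T$, then $\Div(T/G)+S=\Div(A/G)+Z$. Hence $T/G$ vanishes on $Z$, and $G$ is constant.

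(iii) It suffices to treat $\tau=\min\{t,\lfloor(b+3)/2\rfloor\}$, which maximizes the right hand side. Put $j=b+2-\tau$. If $\tau<t$, then $j\le\tau<t$, and no nonzero form of degree $j$ vanishes on $Z$. If $\tau=t$ and $T'$ is such a form, choose $A'$ with $\Div(A')=\Div(T')+S-Z$. The forms $TA'$ and $T'A$ have the same divisor and degree $q<n$, so they are proportional. By (ii), $T\mid T'$. In both cases (i) gives
\[\deg Z\geq\binom{j+2}2-\binom{j-\tau+2}2+\binom\tau2=\tau(b+3-\tau).\qedhere\]
\end{proof}

When $a\le q$, the lemma applies with $b=n-a=K+m_0$ to the divisors $S,Z$ of a nonzero codeword.

\begin{lemma}\label{lm:dich}
Let $m_0\geq3$ and $a\le q$. For a nonzero codeword, either $t\geq4$, or $S+wP=\Div(A)$ for a rational form $A$ of degree $a$ and some $0\le w\le a-1$.
\end{lemma}
\begin{proof}
If $t\le3$, we may take $T=\Delta$ by Lemma \ref{lm:triangle}. Since $Z$ is rational, $Z=(n-w)P$ with $w\geq0$. The form $A$ of Lemma \ref{lm:hilbert}(ii) has degree $a\le q$ and the rational divisor $S+wP$, so it is rational up to a scalar. As $\Delta\nmid A$, Lemma \ref{lm:triangle} gives $w<a$.
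\end{proof}

\begin{theorem}\label{th:bound}
Assume $K\geq0$.
\begin{enumerate}
\item[\rm(i)] If $m_0=1$, then $d\geq\delta+2K+1=(a-1)(q-1)$.
\item[\rm(ii)] If $m_0=2$, then $d\geq\delta+3K=a(q-2)$.
\item[\rm(iii)] If $m_0\geq4$, or $m_0=3$ and $K\geq4$, then $d\geq\delta+3K+3=a(q-2)+3$.
\item[\rm(iv)] If $m_0=3$ and $K=0,1,2,3$, then $d-\delta\geq2,4,7,11$, respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a codeword of weight $d$. Lemma \ref{lm:triangle} gives $t\geq2$, and $t\geq3$ if $m_0\geq2$. By Lemma \ref{lm:hilbert}(iii), $\deg Z\geq2b+2$ and $\deg Z\geq3b$, respectively. With \eqref{weight}, this proves (i) and (ii).

Let $m_0\geq3$. The bound in (iii) amounts to $\deg Z\geq3b+3$, and it is stronger than (iv). It holds if $t\le3$, since then $d=an-3w$ with $w<a$ by Lemma \ref{lm:dich}. It also holds if $t\geq4$ and $b\geq7$, since then $\deg Z\geq4(b-1)\ge 3b+3$. So assume $t\geq4$ and $m_0\le b\le6$.

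If $m_0=3$, then $\deg Z\geq h(3)+h(b-3)=10+\binom{b-1}2$, which is (iv). If $m_0\geq4$ and $t\geq5$, then
\[\deg Z\geq h(4)+h(b-4)=15+\binom{b-2}2\geq3b+3.\]

Finally, let $m_0\geq4$ and $t=4$, so that $\Delta\mid T$. Write $Z=\mu P+E$ with $E$ disjoint from $P$. We may assume $\mu\le b$, and then $E\neq0$ because $t>3$. The form $A$ of Lemma \ref{lm:hilbert}(ii) has degree $a+1\le q$, vanishes on $(n-\mu)P$, and is coprime to $\Delta$. Hence $n-\mu\le a$, and so $\mu=b$. Now
\[(S+aP)-E\sim aL=(q-2-(b-3))L.\]
Apply Lemma \ref{lm:hilbert}(i) to $E$, with $j=0$ and $b-3\geq1$ in place of $b$. It gives $\deg E\geq1+\min\{2,\deg E\}$. Thus $\deg E\geq3$ and $\deg Z\geq3b+3$.
\end{proof}

\section{The true minimum distance for small $a$}\label{sec:exact}
We first show that the curves of Lemma \ref{lm:dich} with $w>0$ cannot have small degree. The points of $S$ are viewed as $\F_q$-points of an auxiliary curve. For conics, a similar use of the Hasse--Weil bound is made in \cite{DDK}.

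\begin{proposition}\label{pr:weil}
Let $A$ be a rational form of degree at most $a$ with $\Div(A)=S+wP$, where $S$ is a sum of distinct points of $U$ and $1\le w\le a-1$. Then $q<19a^4$.
\end{proposition}
\begin{proof}
Suppose $q\geq19a^4$. Passing to a factor that vanishes at $P$, we may assume that $A$ is irreducible over $\F_{q^2}$. Since $3w<n$, we have $S\neq0$. The points of $S$ are non-singular rational points of $A=0$, so this curve is absolutely irreducible. It is not a line, as it contains $P$. Let $\mathcal A$ be its normalization, of genus $\gamma\le\frac12(a-1)(a-2)$.

Choose rational coordinates in which $\HC$ is $\sum x_i^{q+1}=0$. Let $\bar{\mathcal A}$ arise from $\mathcal A$ by raising coefficients to the $q$-th power. The surface $\mathcal A\times\bar{\mathcal A}$ has an $\F_q$-structure, the Weil restriction of $\mathcal A$, with Frobenius map $\sigma(x,y)=(y^q,x^q)$. The divisor $\Gamma$ given by $\sum x_iy_i=0$ is defined over $\F_q$. It contains no fibre of either projection, and has degree at most $a$ over each factor.

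On the graph $\Phi=\{(x,x^q)\}$, the equation of $\Gamma$ becomes that of $\HC$. So $\Gamma\cap\Phi$ consists of the simple intersections $(s,s^q)$ with $s\in S$, and of points over $P$ with total multiplicity $3w$. The points $(s,s^q)$ are non-singular $\F_q$-points of $\Gamma$.

Let $\Theta$ be a reduced $\F_q$-irreducible component of $\Gamma$ through a point $(x,x^q)$ with $x$ over $P_0$. It has the same degree $k\le a$ over both factors. It also contains $\sigma(x,x^q)=(x^{q^2},x^q)$, and $x^{q^2}\neq x$. Therefore $k\geq2$.

Let $p_a$ be the arithmetic genus of $\Theta$, and put $g^+=\max\{p_a,0\}$. If $\Theta$ is absolutely irreducible, it has at most $n+2p_a\sqrt q$ points over $\F_q$, by the Weil bound for singular curves \cite{AP}. Otherwise all its $\F_q$-points are singular, and it contains no point $(s,s^q)$. In both cases
\begin{equation}\label{up}
\Theta\cdot\Phi\le n+2g^+\sqrt q+3w.
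\end{equation}
Put $\tau=2k^2-\Theta^2$. The curve $\Phi$ has degrees $1$ and $q$ over the factors, and $2q-\Phi^2=2\gamma q$. The Castelnuovo--Severi inequality \cite[V, Exercises 1.9, 1.10]{Ha} gives $\tau\geq0$ and
\begin{equation}\label{low}
\Theta\cdot\Phi\geq kn-\sqrt{2\gamma q\tau}\geq kn-(\tau+\gamma/2)\sqrt q.
\end{equation}
By adjunction, $2p_a+\tau=2(k-1)^2+4k\gamma$. As $\Theta$ has at most $k$ geometric components, $p_a\geq1-k$. Hence $2g^++\tau\le2k(k-1)+4k\gamma$. Combining \eqref{up} with \eqref{low} and dividing by $k-1$, we obtain
\[n\le3w+\bigl(2a+\tfrac{17}2\gamma\bigr)\sqrt q\le3a+\bigl(\tfrac{17}4a^2-3a\bigr)\sqrt q\le\tfrac{17}4a^2\sqrt q,\]
where $a\geq2$ was used. This contradicts $q\geq19a^4$.
\end{proof}

For $m_0=1,2$ we construct codewords meeting the bound of Theorem \ref{th:bound}. Two secants are called \emph{disjoint} if they do not meet on $\HC$.

\begin{lemma}\label{lm:conic}
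If $q>4a-8$, there are a rational conic through $P$ and $a-1$ pairwise disjoint secants, each meeting the conic in two points of $U$.
\end{lemma}
\begin{proof}
The $q^2+1$ rational conics through $P$ and a fixed point of $U$ cover $U$. So one of them, $\mathcal T$, contains at least $1+\lceil q^3/(q^2+1)\rceil=q+1$ points of $U$. It is irreducible, for otherwise it would contain one side of the triangle, and hence all three.

Let $\ell$ join two points of $\mathcal T\cap U$, and let $Q$ be a third point of $\mathcal T\cap U$. We claim that at most two further points $Q'\in\mathcal T\cap U$ satisfy $QQ'\cap\ell\in U$. Take $\HC$ in the form $\sum x_i^{q+1}=0$. Parametrize $\mathcal T$ as $x(u)$, over $\F_{q^2}$, so that the points projected from $Q$ onto $\ell\cap U$ are those with $u\in\mathbb P^1(\F_q)$. Let $G(u,u')=\sum x_i(u)\bar x_i(u')$, where the bar raises coefficients to the $q$-th power. This is a Hermitian form of bidegree $(2,2)$, and $\mathcal T\cap\HC$ is given by $G(u,u^q)=0$.

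Three points $Q'$, together with $\ell\cap\mathcal T$, would give five zeros of the binary quartic $G(u,u)$. Then $G=(u-u')G_1$, with $G_1$ a scalar multiple of a nonzero binary Hermitian form. All zeros of $u-u^q$ and of $G_1(u,u^q)$ are rational, contradicting $P_0\in\mathcal T\cap\HC$. This proves the claim.

Suppose $k\le a-2$ secants have been chosen, and take $Q\in\mathcal T\cap U$ on none of them. At least $q-2k$ unused points $Q'$ remain, and at most $2k$ are excluded by the claim. As $q>4k$, we can add a secant $QQ'$.
\end{proof}

\begin{lemma}\label{lm:cubic}
If $a\geq2$ and $q\geq400a^3$, there are a rational cubic $T$ with $\Div(T)\succeq2P$ and $a$ pairwise disjoint secants, each meeting $T$ in three points of $U$.
\end{lemma}
\begin{proof}
The cubic forms vanishing on $2P$ have the basis $X_0X_1^2,X_1X_2^2,X_2X_0^2,\Delta$. In this proof, \emph{cubic} means one of the $q^6+q^4+q^2+1$ rational curves in this system. By Lemma \ref{lm:triangle}, no cubic contains a rational line. So restriction to any rational line is an isomorphism onto the binary cubic forms. A \emph{trisecant} of $T$ is a secant meeting it in three distinct points of $U$. The number of pairs consisting of a cubic and one of its trisecants is thus
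\begin{equation}\label{pairs}
q^2(q^2-q+1)\binom n3=\tfrac16(q^3+1)q^3(q-1).
\end{equation}
Let $\perp$ denote the unitary polarity. Call $Q\in U$ \emph{special} for $T$ if some rational point $R$ of the tangent $Q^\perp$ satisfies
\[I(R,T\cap Q^\perp)+I(Q,T\cap R^\perp)\geq3.\]

\emph{Step 1: each $Q$ is special for at most $7q^2$ cubics.}
The choice $R=Q$ accounts for $q^2+1$ cubics. For $R\neq Q$, the two multiplicities are at least $e$ and $3-e$ for some $e\in\{0,1,2,3\}$. If $e\ne1$, this determines the intersection of $T$ with $Q^\perp$ or $R^\perp$, and hence $T$. Let $e=1$, and fix a cubic $T_Q$ singular at $Q$. The cubics with $I(Q,T\cap R^\perp)\geq2$ form a pencil containing $T_Q$. Only one of them passes through $R$, unless $R\in T_Q$, which happens for at most one $R\neq Q$. The total is at most $(q^2+1)+4q^2+q^2\le7q^2$.

\emph{Step 2: a non-special point $Q$ lies on at most $30$ trisecants of $T$.}
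Choose affine coordinates with $\HC:y^q+y=x^{q+1}$ and $Q=(0:1:0)$. The polar of a rational point $(1:z:0)$ is the line $x=z^q$. Let $T_\infty(u)$ be the value of the form $T$ at $(1,u,0)$. Since $Q$ is not special, $\deg T_\infty\geq2$, and $T$ is not singular at $Q$. Moreover $T$ contains no line through $Q$, since that line would be its tangent at $Q$, and so rational.

Let $V$ be the set of pairs $(x,z)$ over $\bar\F_q$ for which the nonzero polynomials $T(x,Y)$ and $\bar T(z,xz-Y)$ in $Y$ are proportional. If the line $x=c$ is a trisecant, then $(c,c^q)\in V$, as the two polynomials have the same degree and the same simple roots. The set $V$ is defined by $2\times2$ minors of bidegree at most $(5,3)$. So $|V|\le30$ by B\'ezout's theorem, provided $V$ is finite.

Suppose that $V$ contains a curve, with generic point $(x,z)$. As $V$ is stable under $(x,z)\mapsto(z^q,x^q)$, we may assume that $x$ is not constant. Take a valuation of the algebraic closure of the function field at which $x$ has a pole, and count roots with multiplicity. Since $x^{-3}T(x,xu)$ reduces to $T_\infty(u)$, at least two roots $y$ of $T(x,Y)$ have $y/x$ finite, and the finite values of $y/x$ are the roots of $T_\infty$. On the other hand, the roots of $T(x,Y)$ are $y=xz-y'$, where $y'$ runs over the roots of $\bar T(z,Y)$.

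If $z$ had a pole, at least two roots $y'$ would have $y'/z$ finite, and then $y/x$ infinite. This would give four roots of $T(x,Y)$. So $z$ has a finite value $z_0$. Put $e=\deg\bar T(z_0,Y)$. Then $e$ roots $y'$ are finite, so $z_0$ is a root of $T_\infty$ of multiplicity at least $e$. Also, the line $x=z_0^{1/q}$ meets $T$ at $Q$ with multiplicity $3-e$. If $e\geq2$, then $z_0$ is the unique multiple root of $T_\infty$. If $e\le1$, the line is the tangent to $T$ at $Q$. In either case $z_0$ is rational, and $R=(1:z_0:0)$ makes $Q$ special, a contradiction.

\emph{Step 3: choice of the secants.}
A cubic contains at most $3(q-1)$ points of $U$, so any point of $U$ is on at most $\frac32(q-1)$ of its trisecants. By Step 1 and \eqref{pairs}, there are at least $\frac16(q^3+1)q^2(q-1)(q-63)$ pairs in which the trisecant has no special point. Hence some cubic has at least $(q-65)/6\geq60a^3$ such trisecants.

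Join two of these trisecants when they meet on $\HC$, and suppose that the resulting graph has no independent set of size $a$. By greedy selection, an induced subgraph with all degrees less than $M$ then has at most $M(a-1)$ vertices. Let $\ell_1,\ell_2$ be adjacent. By O'Nan's theorem, two common neighbours avoiding $\ell_1\cap\ell_2$ are adjacent only if they meet on $\ell_1$ or $\ell_2$. By Step 2, such neighbours induce a subgraph with degrees less than $60$. Including the lines through $\ell_1\cap\ell_2$, there are fewer than $60a$ common neighbours. Consequently every vertex has fewer than $60a^2$ neighbours, and the graph has fewer than $60a^3$ vertices, a contradiction.
\end{proof}

\begin{theorem}\label{th:exact}
The minimum distance of $C_\Omega(D,mP)$ is
\begin{enumerate}
\item[\rm(i)] $d=(a-1)(q-1)$, if $m_0=1$ and $q>4a-8$;
\item[\rm(ii)] $d=a(q-2)$, if $m_0=2$ and $q\geq400a^3$;
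\item[\rm(iii)] $d=a(q+1)=\delta+3(q+1-m_0)$, if $m_0\geq3$ and $q\geq19a^4$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (i) and (ii), $\delta>0$ implies $a\geq3$, and the hypothesis on $q$ gives $K\geq0$. The lower bounds follow from Theorem \ref{th:bound}. Let $T$ be the conic or cubic of Lemma \ref{lm:conic} or \ref{lm:cubic}. Let $A$ be the product of the secants, and $R$ the sum of their $2(a-1)$ or $3a$ points on $T$. Then $S=\Div(A)-R$ is admissible, with $Z=\Div(T)-R$. It has the stated degree, which is at most $q^2-q$, so Lemma \ref{lm:words} applies.

In (iii), Lemma \ref{lm:secant} provides $a$ pairwise disjoint secants, so $d\le an$ by Lemma \ref{lm:words}. Apply Lemma \ref{lm:dich} to a codeword of weight $d$. If $t\geq4$, then $\deg Z\geq4(q-a)\geq3n$ by Lemma \ref{lm:hilbert}, and $d\geq an$ by \eqref{weight}. Otherwise $d=an-3w$, and $w=0$ by Proposition \ref{pr:weil}.
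\end{proof}

\section{On the sharpness of the bound}\label{sec:sharp}
We now construct curves cutting out $S+wP$ with $w$ close to their degree. The prototype is a second Hermitian curve, which cuts out a Singer orbit plus $qP$; see \cite{KRS}. Smaller degrees come from the quotients of $\HC$ by subgroups of the Singer group, which were studied in \cite{CKT}. Curves meeting $\HC$ only in rational points, the case $w=0$, are investigated in \cite{BDMN}.

In this section, the $\F_q$-structure of the plane is the one given by $\varphi$. Let $i>j\geq1$ be coprime integers such that
\begin{equation}\label{cong}
qi\equiv j\pmod N,\qquad\text{where } N=i^2-ij+j^2.
\end{equation}
Put $r=(qj+i-j)/N$ and $s=(qi-j)/N$. Then $s$ is an integer with $1\le s<q$. Since $ir=1+js$ and $\gcd(i,N)=1$, $r$ is a positive integer too.

Let $\mathbb T$ be the torus $\Delta\ne0$, which contains all rational points of the plane. The Eisenstein integers $\mathbb Z[\omega]$ act on $\mathbb T$ as endomorphisms, with $X^\omega=(X_1:X_2:X_0)$, and $\varphi$ acts as $q\omega$. For $\pi=i+j\omega$ and $\rho=r+s\omega$, direct computation gives $\pi\rho=1+q\omega$.

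\begin{lemma}\label{lm:lift}
The $\F_q$-curve $\mathcal C:\sum_lY_l^iY_{l+1}^j=0$ is absolutely irreducible. Suppose that an $\F_q$-line $\ell$ meets $\mathcal C$ in $i+j$ distinct $\F_q$-points. Then the points $X\in\mathbb T$ with $X^\rho\in\ell\cap\mathcal C$ lie in $U$, and their sum $S_\ell$ satisfies $S_\ell+sP\sim(r+s)L$.
\end{lemma}
\begin{proof}
The degrees of $\pi$ and $\rho$ are their norms, which divide $q^2-q+1$. So both maps are \'etale. Inside $\mathbb T$, the curve $\mathcal C$ is the preimage under $\pi$ of the line $\Lambda:X_0+X_1+X_2=0$, and $\HC$ is the preimage of $\mathcal C$ under $\rho$. As $\mathcal C$ contains no side of the triangle, it is reduced and absolutely irreducible.

If $X^\rho$ is fixed by $\varphi$, then $X^{(q\omega)^2-1}=(X^\rho)^{(q\omega-1)\pi}=1$, so $X$ is rational. Write $\ell$ as $\sum c_lY_l=0$. All $c_l$ are nonzero, since $\ell$ contains no vertex. As $\ell$ is transversal to $\mathcal C$ and $\rho$ is \'etale, the form $\sum c_lX_l^rX_{l+1}^s$ cuts out exactly $S_\ell$ on $\HC\cap\mathbb T$. At each vertex its three terms have orders $s$, $r+qs$ and $qr$, by \eqref{div}. Hence its divisor is $S_\ell+sP$.
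\end{proof}

To find such lines we use the following case of a theorem of Entin \cite{En}. If an absolutely irreducible plane curve of degree $c\geq2$ is defined over $\F_q$, and the characteristic exceeds $c$, then $q^2/c!+O_c(q^{3/2})$ lines over $\F_q$ meet it in $c$ distinct $\F_q$-points.

\begin{proposition}\label{pr:upper}
Let $0<\varepsilon<\frac12$, and let $i,j$ be coprime with $0<j\le\varepsilon i/18$. For every sufficiently large prime $q$ satisfying \eqref{cong}, and every $m$ with $\delta\le q^2$,
\[d\le\delta+3\max\{K,0\}+\varepsilon q.\]
\end{proposition}
\begin{proof}
Put $\eta=\varepsilon/18$ and $v=\min\{a,n-m_0\}\le q$. Then
\[an-3v=\delta+3\max\{K,0\}\le q^2,\]
because for $K>0$ this number is $a(q-2)$. For large $q$ we have $(q-1)/i\le s\le2\eta q$ and $r\le2\eta s$. Let $k=\lfloor v/(r+s)\rfloor$. Then $k\le2i$ and
\begin{equation}\label{err}
0\le v-ks<kr+r+s\le6\eta q.
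\end{equation}

Each point lies on at most $q+1$ lines over $\F_q$. So Entin's theorem provides, for large $q$, $k$ lines as in Lemma \ref{lm:lift} whose intersections with $\mathcal C$ are pairwise disjoint and avoid $P_\infty^\rho$. Their divisors $S_\ell$ are pairwise disjoint and avoid $P_\infty$.

Add to them the divisors of $a-k(r+s)$ secants, one at a time, each avoiding $P_\infty$ and all points already used. The final degree is $an-3ks\le q^2+\varepsilon q$ by \eqref{err}. So at most $q^2-1$ points have to be avoided at each step, and Lemma \ref{lm:secant} applies. The resulting divisor $S$ satisfies $S+ksP\sim aL$ with $ks\le n-m_0$, so it is admissible. By Lemma \ref{lm:words} and \eqref{err}, $d\le an-3ks\le an-3v+\varepsilon q$.
\end{proof}

\begin{theorem}\label{th:sharp}
Let $\varepsilon>0$. For all primes $q$ outside a set of relative density zero,
\[\delta+3\max\{K,0\}\le d\le\delta+3\max\{K,0\}+\varepsilon q\]
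holds simultaneously for all $m$ with $0<\delta\le q^2$ and $m_0\geq2$.
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{th:bound} and $d\geq\delta$. For the upper bound, assume $\varepsilon<\frac12$. By Hecke's theorem \cite{He}, the prime elements of $\mathbb Z[\omega]$ are equidistributed in sectors. Hence the primes $N=i^2-ij+j^2$ with $0<j\le\varepsilon i/18$ have positive density, and the sum of their reciprocals diverges. Fix one pair $(i,j)$ for each such $N$. Then \eqref{cong} defines an invertible residue class modulo $N$.

Take a finite set of these primes $N$. By Dirichlet's theorem, the primes $q$ that satisfy none of the corresponding congruences have density $\prod_N(1-\frac1{N-1})$, which can be made arbitrarily small. Proposition \ref{pr:upper} applies to all but finitely many of the other primes.
\end{proof}

The same construction shows that the exponent $4$ in Theorem \ref{th:exact}(iii) cannot be lowered below $5/4$, whatever the constant.

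\begin{proposition}
Let $q=q_0^5$ be odd. If $2q^{4/5}\le a\le q-2$ and $m_0\le n-2q^{4/5}$, then $d<a(q+1)$.
\end{proposition}
\begin{proof}
The pair $(i,j)=(q_0,1)$ satisfies \eqref{cong}, and $r+s\le2q_0^4$. The $\F_q$-points of the plane form a subgroup of $\mathbb T$ of order $q^2+q+1$. This order is prime to $N$, so $\pi$ permutes these points. Thus $\mathcal C$, like $\Lambda$, has $q+1$ points over $\F_q$. By B\'ezout's theorem they do not lie on a conic. Segre's theorem \cite{Se} says that every $(q+1)$-arc in $PG(2,q)$, $q$ odd, is a conic. So three of the points lie on a line $\ell$.

Give these three points the parameters $u=0,1,\infty$. On $\ell$, the equation of $\mathcal C$ is a combination of $u^{q_0+1},u^{q_0},u,1$, and so it is a nonzero multiple of $u^{q_0}-u$. Hence Lemma \ref{lm:lift} applies to $\ell$. Adding $a-r-s$ secants to $S_\ell$ by Lemma \ref{lm:secant} gives an admissible divisor of degree $an-3s\le q^2-q$, and Lemma \ref{lm:words} completes the proof.
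\end{proof}

\section{Examples}\label{sec:ex}
The table compares the least value allowed by \eqref{KN} with Theorem \ref{th:bound}. The entries with an equality sign are exact by Theorem \ref{th:exact}.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
q&m&m_0&a&\delta&\text{bound from \cite{KN}}&\text{this paper}\\
\hline\hline
5&7&1&3&3&6&d=8\\
7&17&1&4&11&14&d\geq18\\
7&18&2&4&14&20&d\geq20\\
8&19&1&3&3&6&d=14\\
11&38&2&3&6&12&d\geq27\\
11&39&3&3&9&19&d\geq30\\
16&86&1&4&20&23&d=45\\
16&88&3&4&26&36&d\geq59\\
\hline
\end{array}
\]
For $(q,m)=(7,18)$, a codeword of weight $20=a(q-2)$ was found by computer in \cite{KN}. Theorem \ref{th:exact}(ii) shows that the same formula holds for an infinite family.

\end{document}
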